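# A short proof of the Mihalik–Swenson semistability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mihalik and Swenson proved that a one-ended finitely generated group is semistable at infinity if it is hyperbolic relative to one-ended finitely generated proper subgroups and its Bowditch boundary has no cut point. We give a short proof directly from the definition of the cusped graph. The only hyperbolic geometry used is Gromov's inequality and the basic properties of the Gromov compactification.

## 1. Introduction

A one-ended locally finite complex is *semistable at infinity* if any two proper rays in it are properly homotopic. A one-ended finitely generated group $G$ is *semistable at infinity* if a Cayley graph of $G$ becomes such a complex after attaching, at every vertex, 2-cells for some finite set of relations [M86]. For a finitely presented group, the usual definition asks this of the Cayley 2-complex of a finite presentation. Our proof gives both conclusions at once.

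**Theorem** (Mihalik–Swenson [MS]). *Let $G$ be a one-ended finitely generated group that is hyperbolic relative to a finite collection $\mathcal P$ of one-ended finitely generated proper subgroups. If $\partial(G,\mathcal P)$ has no cut point, then $G$ is semistable at infinity.*

### Previous work

For hyperbolic groups, the theorem follows from the work of Bestvina and Mess [BM] and a shape-theoretic observation of Geoghegan. Hruska and Ruane [HR] give an elementary proof in that case. Haulmark and Mihalik [HM] allow cut points, but they assume that $G$ is finitely presented and that the peripheral subgroups are semistable. Their result therefore does not contain the theorem.

The only proof of the full statement that I know is the one in [MS], which is also the source given in the survey [M25, Theorem 2.4.76]. In its arXiv version, that proof starts from the Dahmani–Groves form [DG, Lemma 4.2] of the Bestvina–Mess condition $(\ddagger)$, which supplies detours of bounded length in the cusped graph. Its main technical work is to move these detours out of the horoballs while controlling both their length and their distance from the base point. It also uses three results of Groves and Manning [GM]: the description of geodesics in horoballs, the convexity of deep horoballs, and the existence of an axis of bounded depth.

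### What is new

The contribution here is a proof that needs none of those ingredients. It has three steps.

1. A subset of $G$ that accumulates at only one boundary point has at most one complementary component in the Cayley graph that accumulates anywhere else (§3). This qualitative statement replaces the horoball estimates of [MS].
2. A compactness argument, carried out in the Cayley graph itself, then gives a self-map of that graph which moves points a bounded distance and pushes them outward (§4).
3. Iterating this map gives a proper homotopy from any proper ray to one fixed ray (§5).

Several ideas are borrowed. Bounding detours by translating a bad sequence back to the base point is due to Bestvina and Mess [BM, Proposition 3.3]. Repeated outward pushing is used to prove semistability in [MS], [GS] and [HR]. The choice between two directions in §4 adapts Mihalik's argument that geodesics are almost extendable (see [HR, §3]). Lemma 1 collects standard facts, which we prove for completeness. Lemma 2 is a local analogue of Bowditch's result that $G$ is one-ended when the peripheral subgroups are one-ended and the boundary is connected [Bo, §10].

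## 2. The cusped graph

Throughout, $G$ and $\mathcal P$ satisfy the hypotheses of the theorem. Fix a finite generating set $S$ of $G$ that contains generators of each $P\in\mathcal P$, and let $\Gamma$ be the Cayley graph. **For subsets of $G$, the words "path", "connected" and "component" always refer to the subgraph of $\Gamma$ that they span.** Thus each *peripheral coset* $Q=gP$, with $P\in\mathcal P$, is connected and one-ended. Let $d_Q$ be its path metric.

The *cusped graph* $X$ is obtained from $\Gamma$ as follows. For each peripheral coset $Q$, add vertices $(a,k)_Q$ of *level* $k$, for $a\in Q$ and integers $k\ge1$, and put $(a,0)_Q=a$. For $k\geq 1$, join $(a,k)_Q$ to $(a,k-1)_Q$, and join it to $(b,k)_Q$ whenever $0<d_Q(a,b)\le 2^k$.

The graph $X$ is connected and locally finite, and left multiplication extends to an isometric action of $G$ on $X$. Relative hyperbolicity is equivalent to Gromov hyperbolicity of $X$ [GM, Theorem 3.25]. As in [MS], we identify $\partial(G,\mathcal P)$ with $\partial X$.

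Let $d$ be the path metric of $X$, and write
$$|x|=d(1,x),\qquad (x\mid y)=\tfrac12\bigl(|x|+|y|-d(x,y)\bigr).$$
We use the following textbook facts [BH, Chapter III.H]. The space $\overline X=X\cup\partial X$ is a metrizable compactification of $X$, and:

**(H1)** There is $\delta\ge0$ such that $(x\mid y)\ge\min\{(x\mid z),(z\mid y)\}-\delta$ for all $x,y,z\in X$.

**(H2)** If $x_n,y_n\in X$ and $x_n\to\xi\in\partial X$, then $y_n\to\xi$ if and only if $(x_n\mid y_n)\to\infty$.

For $A\subset G$, let $\Lambda A=\overline A\cap\partial X$ be its set of *limit points*. It is nonempty when $A$ is infinite. We also record an immediate consequence of the definition of the Gromov product:
$$d(b,z)\le |z|+1\quad\Longrightarrow\quad (b\mid z)\ge\tfrac12(|b|-1).\tag{1}$$

**Lemma 1.**

(a) *Let $a_n,b_n$ lie in a peripheral coset $Q_n$. If $a_n\to\eta\in\partial X$ and $|b_n|\to\infty$, then $b_n\to\eta$.*

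(b) $\Lambda G=\partial X$.

(c) *There are infinite connected sets $A_1,A_2\subset G$ such that $(a\mid b)$ is bounded for $a\in A_1$, $b\in A_2$.*

*Proof.* The level changes by at most one along an edge, so $|(a,k)_Q|\ge k$. If $d_Q(a,b)\le2^k$, then $d(b,(a,k)_Q)\le k+1$. Hence (1) gives
$$\bigl(b\mid (a,k)_Q\bigr)\ge\tfrac12(|b|-1)\qquad\text{whenever } a,b\in Q \text{ and } d_Q(a,b)\le 2^k.\tag{2}$$

(a) Let $z_n=(a_n,k_n)_{Q_n}$, where $2^{k_n}\ge d_{Q_n}(a_n,b_n)$. By (2), both $(a_n\mid z_n)$ and $(b_n\mid z_n)$ tend to infinity. Apply (H2) twice.

(b) Let $\eta\in\partial X$, and choose vertices $z_n\to\eta$. If infinitely many lie in $G$ we are done, so assume $z_n=(a_n,k_n)_{Q_n}$. As $Q_n$ is infinite, there is $b_n\in Q_n$ with $d_{Q_n}(a_n,b_n)=2^{k_n}$. If $|a_n|$ and $|b_n|$ were both bounded, there would be only finitely many possibilities for $(a_n,b_n,Q_n)$, and hence for $z_n$. So $(a_n)$ or $(b_n)$ has a subsequence going to infinity. That subsequence converges to $\eta$ by (2) and (H2).

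(c) If $\mathcal P$ is empty, then $X=\Gamma$ and we take the two halves of a bi-infinite geodesic through $1$. Otherwise choose $P\in\mathcal P$ and $g\notin P$, and take $A_1=P$, $A_2=gP$.

Given $a\in A_1$ and $b\in A_2$, put $z=(1,k)_{P}$ and $w=(g,k)_{gP}$. Every path in $X$ from $z$ to $w$ visits level $0$, so $d(z,w)\ge2k$ and $(z\mid w)\le|g|/2$. Since $|a|,|b|\ge(a\mid b)$, inequality (2) shows that for large $k$ each of $(z\mid a)$, $(a\mid b)$, $(b\mid w)$ is at least $\frac12\bigl((a\mid b)-1\bigr)$. Applying (H1) twice gives $(a\mid b)\le |g|+4\delta+1$. ∎

*Remark.* The boundary is connected, as is well known. Otherwise, split it into two nonempty closed sets with disjoint closed neighbourhoods $U_1,U_2$ in $\overline X$. Together these contain all but finitely many elements of $G$, and by (b) each contains infinitely many. By (H2), only finitely many edges of $\Gamma$ join $U_1$ to $U_2$, which contradicts one-endedness. So the cut point hypothesis says exactly that $\partial X\setminus\{\xi\}$ is connected for every $\xi\in\partial X$.

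## 3. Connectedness near a boundary point

The next lemma is where we use that the peripheral subgroups have only one end.

**Lemma 2.** *Let $B\subset G$ and $\eta\in\partial X\setminus\Lambda B$. Then $\eta$ has an open neighbourhood $U$ in $\overline X$ such that $U\cap G$ lies in a single component of $G\setminus B$.*

*Proof.* Some neighbourhood of $\eta$ misses $B$. So if the lemma fails, there are sequences $a_n,b_n\to\eta$ with $a_n$ and $b_n$ in different components of $G\setminus B$.

Let $\sigma_n$ be a geodesic of $X$ from $a_n$ to $b_n$. For any choice of $v_n\in\sigma_n$, the triangle inequality gives $(a_n\mid v_n)\ge(a_n\mid b_n)$, so $v_n\to\eta$ by (H2). In particular, $\sigma_n$ misses $B$ for large $n$.

List in order the vertices of $\sigma_n$ that belong to $G$. Some two consecutive ones lie in different components of $G\setminus B$. Rename them $a_n,b_n$; these sequences still converge to $\eta$. The two vertices are not adjacent in $\Gamma$, so between them $\sigma_n$ runs through vertices of positive level. Hence $a_n$ and $b_n$ lie in a common peripheral coset $Q_n$.

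There is a finite set $E\subset G$ that contains $Q_n\cap B$ for all large $n$. Otherwise, along a subsequence, we could choose $q_n\in Q_n\cap B$ with $|q_n|\to\infty$, and Lemma 1(a) would give $\eta\in\Lambda B$.

Only finitely many peripheral cosets meet $E$, and each of these is one-ended. The others miss $E$ and are connected. Since $|a_n|,|b_n|\to\infty$, it follows that for large $n$ there is a path from $a_n$ to $b_n$ in $Q_n\setminus E\subset G\setminus B$. This is a contradiction. ∎

**Corollary 3.** *Let $B\subset G$ and $\xi\in\partial X$ satisfy $\Lambda B\subset\{\xi\}$. Then at most one component of $G\setminus B$ has a limit point other than $\xi$.*

*Proof.* Let $\eta\in\partial X\setminus\{\xi\}$. Take $U$ from Lemma 2, and let $C$ be the component containing $U\cap G$. By Lemma 1(b), every point of $U\cap\partial X$ is a limit point of $C$, and it is a limit point of no other component. Thus each $\eta\ne\xi$ is a limit point of exactly one component, and that component is a locally constant function of $\eta$. Since $\partial X\setminus\{\xi\}$ is connected, the function is constant. ∎

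## 4. Pushing the Cayley graph outward

For an integer $m\ge0$, let $\Gamma_m$ be the subgraph of $\Gamma$ spanned by $\{x\in G:|x|\ge m\}$. Recall that $|x|$ is measured in $X$. We have $\Gamma_0=\Gamma$, and each $\Gamma_m$ contains all but finitely many vertices and edges of $\Gamma$.

**Proposition 4.** *There are a continuous map $\phi:\Gamma\to\Gamma$ and an integer $N$ such that:*

1. *$\phi$ sends each vertex $x$ to a vertex at distance at most $N$ from $x$ in $\Gamma$;*
2. *$\phi$ sends each edge to an edge path of length at most $N$;*
3. *$\phi(\Gamma_m)\subset\Gamma_{m+1}$ for every $m\geq 0$.*

*Proof.* **Vertices.** Take $A_1,A_2$ from Lemma 1(c), and choose $c$ such that $(a\mid b)\le c-\delta$ for all $a\in A_1$, $b\in A_2$. After deleting finitely many vertices from each $A_i$ and keeping an infinite component of what remains, we may assume that $|a|>2c$ on $A_1\cup A_2$.

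By (H1), no point has Gromov product greater than $c$ with both a point of $A_1$ and a point of $A_2$. So for each $x\in G$ we can choose $i(x)\in\{1,2\}$ such that
$$(x^{-1}\mid a)\le c\qquad\text{for all }a\in A_{i(x)}.\tag{3}$$
Since $|xa|=d(x^{-1},a)=|x|+|a|-2(x^{-1}\mid a)$, this gives
$$|xa|>|x|\qquad\text{for all }a\in A_{i(x)}.\tag{4}$$
Fix $u_1\in A_1$ and $u_2\in A_2$, and define $\phi(x)=xu_{i(x)}$. Property 1 holds whenever $N$ is at least the word lengths of $u_1$ and $u_2$.

**Edges.** Consider an edge with endpoints $x$ and $xs$, where $s\in S^{\pm1}$, named so that $|x|\le|xs|$. By (4), the infinite connected sets $xA_{i(x)}$ and $xsA_{i(xs)}$ lie in $\Gamma_{|x|+1}$. As $G$ is one-ended, there is an edge path in $\Gamma_{|x|+1}$ from $\phi(x)$ to $\phi(xs)$. Let $\phi$ send the edge to a shortest such path. Property 3 now holds.

**Bounding the lengths.** Suppose that the lengths of these shortest paths tend to infinity along a sequence of edges with endpoints $x_n$ and $x_ns_n$, where $|x_n|\le|x_ns_n|$. Then $|x_n|\to\infty$. After passing to a subsequence, we may assume that
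$$s_n=s,\qquad i(x_n)=i,\qquad i(x_ns)=j$$
do not depend on $n$, and that $x_n^{-1}\to\xi\in\partial X$. Put
$$B_n=\{b\in G:|x_nb|\le|x_n|\},\qquad B=\bigcup_n B_n.$$

We claim that $\Lambda B\subset\{\xi\}$. Suppose that $b_k\in B_{n_k}$ and $|b_k|\to\infty$. Each $B_n$ is finite, so $n_k\to\infty$. Since $d(b_k,x_{n_k}^{-1})\le|x_{n_k}^{-1}|$, it follows from (1) and (H2) that $b_k\to\xi$. This proves the claim.

The sets $A_i$ and $sA_j$ are infinite and connected, and they miss $B$ by (4). Neither has $\xi$ as a limit point. For $A_i$, this follows from (3) and (H2). For $sA_j$ it follows in the same way, because for all $a\in A_j$,
$$2(x_n^{-1}\mid sa)\le |x_ns|+|a|+1-|x_nsa|=2\bigl((x_ns)^{-1}\mid a\bigr)+1\le 2c+1.$$
So each of the two sets has a limit point other than $\xi$. By Corollary 3, they lie in the same component of $G\setminus B$.

Choose a path $\gamma$ in $G\setminus B$ from $u_i$ to $su_j$. For every $n$, the translate $x_n\gamma$ joins $\phi(x_n)$ to $\phi(x_ns)$. It lies in $\Gamma_{|x_n|+1}$ because $\gamma$ misses $B_n$. Its length does not depend on $n$, which contradicts the choice of the edges. Hence property 2 holds for large $N$. ∎

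## 5. Proof of the theorem

Take $\phi$ and $N$ from Proposition 4, and let $L\ge3N+1$. Form $Y$ from $\Gamma$ by attaching a 2-cell at each vertex along each relation of $G$ of length at most $L$. This complex is locally finite and one-ended. If $G$ is finitely presented, take $L$ large enough that $Y$ is the Cayley 2-complex of a finite presentation. It suffices to show that any two proper rays in $Y$ are properly homotopic.

For each vertex $x$, choose an edge path $\tau_x$ in $\Gamma$ of length at most $N$ from $x$ to $\phi(x)$. For an edge $e$ from $x$ to $y$, the loop $e\,\tau_y\,\phi(e)^{-1}\tau_x^{-1}$ has length at most $L$, so it bounds a 2-cell. These cells define a homotopy
$$H:\Gamma\times[0,1]\to Y,\qquad H(p,0)=p,\quad H(p,1)=\phi(p),$$
such that each $H(e\times[0,1])$ lies in a closed cell containing $e$. Iterating it gives a continuous map
$$F:\Gamma\times[0,\infty)\to Y,\qquad F(p,k+t)=H(\phi^k(p),t)\quad(k=0,1,2,\dots;\ 0\le t\le1).$$

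The map $F$ is proper. Indeed, a compact set $K\subset Y$ meets only finitely many closed cells, so $H(\Gamma_m\times[0,1])$ misses $K$ for some $m$. If $p\in\Gamma_m$ or $k\ge m$, then $\phi^k(p)\in\Gamma_m$ by property 3. Hence the closed set $F^{-1}(K)$ lies in $(\Gamma\setminus\Gamma_m)\times[0,m]$, which has compact closure.

Now let $r$ be a proper ray in $Y$. After a proper homotopy, we may assume that $r$ lies in $\Gamma$ and starts at $1$. To arrange this, apply cellular approximation, which moves each point within a closed cell and so is a proper homotopy, and then prepend a path from $1$. The map
$$[0,\infty)\times[0,1]\to Y,\qquad (t,\lambda)\mapsto F\bigl(r((1-\lambda)t),\,\lambda t\bigr)$$
is proper, because $F$ and $r$ are proper and $\max\{(1-\lambda)t,\lambda t\}\ge t/2$. It is a homotopy from $r$ to the ray $t\mapsto F(1,t)$, which does not depend on $r$. Therefore any two proper rays in $Y$ are properly homotopic. ∎
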